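\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{epigraph}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\let\ge\geqslant
\let\le\leqslant
\let\la\langle
\let\ra\rangle
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\PP{\mathbb P}
\def\Gm{\mathbb G_m}
\def\OO{\mathcal O}
\def\WR{\mathfrak R}
\def\sm{\smallsetminus}
\def\e{\varepsilon}
\def\f{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}

\title[Two kinds of real lines in every dimension]
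{Two kinds of real lines on double Veronese cones and weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Finashin and Kharlamov proved that on a Bertini pair of real del Pezzo surfaces of degree 1 the hyperbolic lines outnumber the elliptic ones by 16. We extend this count to double Veronese cones of dimension $n$. For even $n$ it equals $2\cdot 8^{n-1}(n-1)!$ and gives a sharp lower bound for the number of real lines, while for odd $n$ it is not invariant. These results rest on a closed formula for the signed count of lines on weighted complete intersections, which we also prove in the Witt ring of any field of characteristic different from 2.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.66\textwidth}
\epigraph{Entre deux v\'erit\'es du domaine r\'eel, le chemin le plus facile et le plus court passe bien souvent par le domaine complexe.}{Paul Painlev\'e}

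\section{Introduction}
Throughout, a {\it line} in a weighted projective space is a rational curve, possibly singular, of degree 1 with respect to $\OO(1)$. All fields have characteristic $\ne2$. We write $m!!$ for the product of the positive integers $m,m-2,m-4,\dots$.

\subsection{The setting}\label{setting}
Fix $n\ge2$, put $d=2n-1$, and consider the hypersurfaces $X\subset\PP(1^n,2,d)$ given by
\begin{equation}\label{cone}
w^2=f(x,y),\qquad f=y^d+p_2(x)y^{d-1}+\dots+p_{2d}(x),
\end{equation}
where $p_m$ is a form of degree $m$ in $x=(x_0,\dots,x_{n-1})$. We call them {\it double Veronese cones} of dimension $n$. The degree is chosen so that the expected number of lines is finite. For $n=2$, the non-singular ones are the del Pezzo surfaces of degree 1.

The {\it Bertini involution} is $w\mapsto-w$. Twisting a real $X=X^+$ by it gives the variety $X^-=\{-w^2=f(x,y)\}$, which takes the form \eqref{cone} with $-f(x,-y)$ in place of $f$. As in \cite{TwoKinds}, we call $X^\pm$ a {\it Bertini pair}.

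A line on $X$ is {\it horizontal} if $x$ maps it isomorphically onto a line in $\PP^{n-1}$, and {\it vertical} otherwise. On a del Pezzo surface, the horizontal lines are the 240 exceptional curves and the vertical ones are the singular anticanonical curves.

More generally, let $F=(F_1,\dots,F_c)$ be weighted forms of degrees $d_i$ over a field $k$, in variables $u_0,\dots,u_{n+c}$ of weights $a_j$. They define $X\subset\PP(a_0,\dots,a_{n+c})$. For $r\ge1$, let $n_r$ be the number of weights and $c_r$ the number of degrees divisible by $r$. Keeping the corresponding equations and variables, and setting the other variables to zero, we get a map
$$F^{(r)}:\A^{n_r}\to\A^{c_r}.$$
We call $F$ {\it admissible} if
\begin{enumerate}
\item[(A1)] for each $r>1$, the only zero of $F^{(r)}$ over $\bar k$ is the origin;
\item[(A2)] $\sum(a_j+1)-\sum(d_i+1)=4$;
\item[(A3)] $c_2\equiv n_2\bmod 4$.
\end{enumerate}
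Condition (A1) says that $X$ avoids the points with non-trivial isotropy, and it implies $n_r\le c_r$ for $r>1$. Condition (A2) says that the space of lines has expected dimension 0. Condition (A3) is the orientability condition under which the lines have signs. The polynomial $F=f-w^2$ is always admissible.

\subsection{Main results}
A line is {\it simple} if it has no non-trivial first order deformations in $X$. In Section \ref{index} we attach to a simple line $l$ a determinant $J(l)$, defined up to a square, and to an isolated real line an integer $\ind(l)$. For a simple real line, $\ind(l)=\sign J(l)$. We call such a line {\it hyperbolic} if this sign is $+$ and {\it elliptic} if it is $-$. On del Pezzo surfaces of degree 1 these are the two species of \cite{TwoKinds}, see Remark \ref{surfaces}.

For a real double Veronese cone, $h(X)$ and $e(X)$ denote the numbers of hyperbolic and elliptic {\it horizontal} lines.

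\begin{theorem}\label{main-1}
Let $X^\pm$ be a Bertini pair of dimension $n$ all of whose real lines are simple, as is the case for a generic pair.
\begin{enumerate}
\item If $n$ is even, then
$$h(X^+)-e(X^+)+h(X^-)-e(X^-)=2\cdot8^{n-1}(n-1)!.$$
\item If $n$ is odd, then $h(X^+)-e(X^+)=h(X^-)-e(X^-)$, and this number is not the same for all generic pairs.
\end{enumerate}
\end{theorem}

For $n=2,4,6$ the values are $16$, $6144$, $7864320$. The first of them is \cite[Theorem 1.2.2]{TwoKinds}. The resulting lower bound for the number of real horizontal lines is optimal.

\begin{theorem}\label{main-2}
For each $n\ge2$ there is a non-empty open set of non-singular Bertini pairs such that each of $X^+$ and $X^-$ contains exactly $8^{n-1}(n-1)!$ real lines, all of them horizontal, simple and hyperbolic.
\end{theorem}

Both theorems use a formula valid for all weights and degrees. Put
$$R=\frac{\prod_i d_i!!}{\prod_j a_j!!}.$$
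For real $F$ with $c_2=n_2$, let $\deg F^{(2)}$ be the Brouwer degree of $F^{(2)}:\R^{n_2}\to\R^{n_2}$, equal to 1 if $n_2=0$. If $c_2>n_2$, put $\deg F^{(2)}=0$.

\begin{theorem}\label{main-3}
Let $F$ be real and admissible. If $X$, singular or not, contains finitely many real lines, then
$$\sum_{l\ \mathrm{real}}\ind(l)=R\cdot\deg F^{(2)}.$$
\end{theorem}

Over an arbitrary field, the integers are replaced by the Witt ring $W(k)$. The Brouwer degree is replaced by the local $\A^1$-degree $\deg^{\A^1}$ at the origin, that is, by the class of the Scheja--Storch form on the local algebra (see \cite{BW}). We denote by $k(l)$ the field of definition of a line.

\begin{theorem}\label{main-4}
Let $F$ be admissible over $k$. Assume that $X$ is geometrically reduced of dimension $n$ and that all its lines over $\bar k$ are simple. If $c_2=n_2$, then $R$ is an integer and
$$\sum_l\Tr_{k(l)/k}\la J(l)\ra=R\cdot\deg^{\A^1}F^{(2)}\quad\text{in }W(k),$$
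where the sum runs over the Galois orbits of lines. If $c_2>n_2$, this sum is zero.
\end{theorem}

\subsection{The context}
In ordinary projective space, the double factorial count of real lines is due to Finashin and Kharlamov \cite{abundance} and to Okonek and Teleman \cite{OT}. Its versions over other fields are due to Kass and Wickelgren \cite{KW}, Levine \cite{Levine}, and Bachmann and Wickelgren \cite{BW}. These are the cases of Theorems \ref{main-3} and \ref{main-4} in which all the weights equal 1. The sharpness of the bound 15 for quintic threefolds is shown in \cite{quintic}.

The closest earlier work is \cite{TwoKinds}. There the number 16 comes from the deformation classification of real del Pezzo surfaces and a matching of roots in sublattices of $E_8$. Its sequels \cite{Combined,Wall,Conic} pass to curves of higher degree and to other surfaces. In particular, for $n=2$ the invariance of the count that includes the vertical lines is contained in \cite{Wall}. In other directions, Kummer \cite{Kummer} gave signed counts of odd theta characteristics, and Chachay \cite{Chachay} gave quadratically enriched counts of lines on del Pezzo surfaces of degrees 2 and 4. For weighted Calabi--Yau hypersurfaces, among them \eqref{cone} with $n=3$, Krefl and Walcher \cite{Krefl} predicted counts of holomorphic discs by mirror symmetry.

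With non-trivial weights, the space of lines in the ambient space is no longer compact. We work instead in the vector space of all tuples of binary forms, with common roots allowed, a device familiar from Givental's work \cite{Givental}. We turn the real count into the degree of a circle-equivariant map, and evaluate it by a classical formula of Nirenberg and Ize--Massab\`o--Vignoli \cite{IMV}. Over other fields the circle is replaced by a generic torus of $\GL_2$. This step was suggested by Levine's use of the torus normalizer in \cite{Levine}, and it uses Rost's multiplicative transfer of quadratic forms \cite{Rost}.

\section{Preliminaries}
In this section $F$ is any admissible system.

\subsection{Parametrized lines}
Let $S_m$ be the space of binary forms of degree $m$ in $s,t$. We often set $t=1$. The basis $1,s,\dots,s^m$ fixes a volume form on $S_m$ and, over $\R$, an orientation. Put
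$$V=\bigoplus_jS_{a_j},\qquad V'=\bigoplus_iS_{d_i},\qquad \Phi:V\to V',\quad\Phi(\f)=F\circ\f.$$
The map $\Phi$ commutes with the substitutions $\f\mapsto\f\circ g$, $g\in\GL_2$. By (A2), $\dim V-\dim V'=4$.

\begin{lemma}\label{constant}
Suppose that $\Phi(\f)=0$, $\f\ne0$, and the forms $\f_j$ have a common root. Then $\f_j=u_j\lambda^{a_j}$ for a linear form $\lambda$ and a vector $u\ne0$ with $F(u)=0$.
\end{lemma}

\begin{proof}
Let the root be $s=0$, and let $\mu\in(0,1]$ be the minimum of $\operatorname{ord}_s\f_j/a_j$. Let $u_j$ be the coefficient of $s^{\mu a_j}$ in $\f_j$, which is 0 if $\mu a_j\notin\Z$. Then $u\ne0$. Also $F_i(u)$ is the coefficient of $s^{\mu d_i}$ in $F_i\circ\f$, so $F(u)=0$. The denominator of $\mu$ divides every $a_j$ with $u_j\ne0$. Hence $\mu=1$ by (A1).
\end{proof}

We call such zeros of $\Phi$ {\it constant}. If a constant zero is real, then $\lambda$ and $u$ can be chosen real. The zeros without a common root define maps $\PP^1\to X$ of degree 1, and the lines on $X$ are the $\GL_2$-orbits of these zeros.

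By (A1), the punctured affine cone over $X$ is a $\Gm$-torsor over $X$. A map of degree 1 is birational onto its image, and hence so is its lift $\f:\A^2\sm0\to\A^{n+c+1}$. Therefore the stabilizer of $\f$ in $\GL_2$ is trivial, and the infinitesimal action
$$\iota_\f:\Mat_2=S_1\oplus S_1\to V,\qquad(\alpha,\beta)\mapsto\alpha\,\partial_s\f+\beta\,\partial_t\f$$
is injective.

Over $\R$, call a weighted form $P$ {\it positive} if $P>0$ on $\R^{n+c+1}\sm0$. An example is $\sum u_j^{b/a_j}$, where $b$ is divisible by all $2a_j$. If $P$ is positive of degree $b$, then for any real constant zero
\begin{equation}\label{positive}
P(\f(i,1))=P(u)\,\lambda(i,1)^b\ne0.
\end{equation}

\begin{lemma}\label{compact}
Let real admissible systems $F^\nu$ converge to an admissible $F$, and let $l^\nu$ be a real line on $\{F^\nu=0\}$. Then, along a subsequence, suitable parametrizations of $l^\nu$ converge to a parametrization of a real line on $X$.
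\end{lemma}

\begin{proof}
Fix a positive $P$ and real parametrizations $\f^\nu$. The binary form $P\circ\f^\nu$ has only imaginary roots. Using $\GL_2(\R)$, we move one of them to $(i,1)$ and put $\f^\nu$ on the unit sphere of $V$. Any limit $\f$ satisfies $\f\ne0$, $\Phi(\f)=0$ and $P(\f(i,1))=0$. By \eqref{positive}, it is not constant.
\end{proof}

\subsection{The index of a line}\label{index}
A line is simple exactly when $d\Phi_\f$ is surjective, that is, when
$$0\to S_1\oplus S_1\xrightarrow{\ \iota_\f\ }V\xrightarrow{\ d\Phi_\f\ }V'\to0$$
is exact. Its orbit is then a smooth open part of the scheme $\Phi^{-1}(0)$. So $k(l)/k$ is finite and separable, and by Hilbert's Theorem 90 the line has a parametrization over $k(l)$.

Complete the image $b_1,\dots,b_4$ of the basis of $S_1\oplus S_1$ to a basis $b_1,\dots,b_N$ of $V$, and put
$$J(\f)=\frac{\det(d\Phi_\f b_5,\dots,d\Phi_\f b_N)}{\det(b_1,\dots,b_N)}.$$
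An element $g\in\GL_2$ acts on $S_m$ with determinant $(\det g)^{m(m+1)/2}$, and on $\Mat_2$ by conjugation with determinant 1. Hence
\begin{equation}\label{kappa}
J(\f\circ g)=(\det g)^\kappa J(\f),\qquad\kappa=\sum\tfrac{d_i(d_i+1)}2-\sum\tfrac{a_j(a_j+1)}2.
\end{equation}
Since $m(m+1)/2\equiv\lceil m/2\rceil\bmod2$, condition (A2) gives $\kappa\equiv(c_2-n_2)/2\bmod2$. So (A3) means that $\kappa$ is even, and the square class $J(l)$ of $J(\f)$ in $k(l)$ is well defined.

Now let $l$ be a real line, isolated among the real lines. Take a slice $\Lambda\subset V$ transversal to the orbit at $\f$, and orient it so that $\operatorname{Im}\iota_\f\oplus T_\f\Lambda=V$ as oriented spaces. We define $\ind(l)$ as the local degree of $\Phi|_\Lambda$ at $\f$. It does not depend on $\Lambda$ by homotopy invariance, nor on $\f$ since $\kappa$ is even. For a simple line it equals $\sign J(l)$.

If all the real lines on $X$ are simple, then Lemma \ref{compact} and the implicit function theorem show that there are finitely many of them. They also show that, under a small perturbation of $F$, these lines persist with their indices and no new real lines appear.

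\begin{remark}
The components of the group of real graded changes of variables and equations are generated by sign changes of single variables or equations. A sign change in degree $m$ multiplies both $\ind(l)$ and $\deg F^{(2)}$ by $(-1)^{m+1}$. Thus, when $\deg F^{(2)}\ne0$, the normalization $\deg F^{(2)}>0$ makes the two species independent of the presentation of $X$. The equation $F=f-w^2$ is normalized in this way.
\end{remark}

\subsection{Maps commuting with a circle action}
Denote by $\C_m$ the representation of the circle of weight $m>0$, with its complex orientation. We recall the following formula (cf.\ \cite[Theorem 4.4]{IMV}) together with a short proof.

\begin{lemma}\label{circle}
Let $E=E_0\oplus\bigoplus\C_{\alpha_j}$ and $E'=E_0'\oplus\bigoplus\C_{\beta_i}$ have the same dimension, where $E_0$ and $E'_0$ are oriented trivial representations. Let $\Psi:E\to E'$ be a proper equivariant map and $\Psi_0:E_0\to E_0'$ its restriction. Then
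$$\deg\Psi\cdot\prod\alpha_j=\deg\Psi_0\cdot\prod\beta_i,$$
where $\deg\Psi_0=0$ if $\dim E_0\ne\dim E_0'$.
\end{lemma}

\begin{proof}
The equivariant cohomology of $E$ with compact supports is free over $H^*(BS^1)=\Z[\zeta]$ on the Thom class $U_E$, and $\Psi^*U_{E'}=\deg\Psi\cdot U_E$. Restrict this equality to $E_0$, using $U_E|_{E_0}=\prod(\alpha_j\zeta)\,U_{E_0}$ and the same relation for $E'$.
\end{proof}

We let the circle act on $S_m$ by rotations of $(s,t)$, parametrized by their eigenvalue on $(i,1)$.

\begin{lemma}\label{orientation}
As an oriented representation, $S_m=\C_m\oplus\C_{m-2}\oplus\cdots$. The last summand is $\C_1$ for odd $m$, and $\R\cdot(s^2+t^2)^{m/2}$ for even $m$.
\end{lemma}

\begin{proof}
Put $\rho=s^2+t^2$. The basis $1,s,\rho,\rho s,\rho^2,\dots$ is unitriangular with respect to the monomial one. For $2q<m$, evaluation of the cofactor at $(i,1)$ identifies $\rho^qS_{m-2q}/\rho^{q+1}S_{m-2q-2}$ with $\C_{m-2q}$, and sends $\rho^q,\rho^qs$ to $1,i$.
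\end{proof}

\section{Proof of main theorems over the reals}

\subsection{Proof of Theorem \ref{main-3}}
Take $b$ divisible by all $2a_j$. By Bertini's theorem, there are real forms $P,Q$ of degree $b$ such that $P$ is positive and, for each real line $\f$, the binary form $P\circ\f$ has simple roots and is coprime to $Q\circ\f$. Consider the map between spaces of equal dimension
$$\Psi:V\to V'\oplus\C_b\oplus\C_b,\qquad\Psi(\f)=\bigl(\Phi(\f),\,P(\f(i,1)),\,Q(\f(i,1))\bigr).$$
It does not vanish at the constant zeros of $\Phi$, by \eqref{positive}, nor at the parametrized lines, by the choice of $Q$. So $\Psi^{-1}(0)=0$ by Lemma \ref{constant}. Since $\Psi$ is weighted homogeneous, it is proper. We compute its degree in two ways.

First, $\Psi$ is equivariant. The fixed vectors of $V$ have $\f_j=u_j(s^2+t^2)^{a_j/2}$ for even $a_j$ and $\f_j=0$ for odd $a_j$. Hence $\Psi_0=F^{(2)}$, and Lemmas \ref{circle} and \ref{orientation} give
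$$\deg\Psi=b^2R\cdot\deg F^{(2)}.$$

Second, we count the preimages of $(0,0,1)$. By \eqref{positive}, they lie on the orbits $\{\f\circ g\}$ of real lines. The map $g\mapsto v=g(i,1)$ is an orientation preserving linear isomorphism $\Mat_2(\R)\to\C^2$. It takes $\GL_2(\R)$ onto the set of vectors that are not complex multiples of real ones. On the orbit our equations read
$$P(\f(v))=0,\qquad Q(\f(v))=1.$$
They have exactly $b^2$ solutions in $\C^2$, all simple. Each solution comes from $\GL_2(\R)$, because $P\circ\f$ has no real roots. The equations are holomorphic in $v$. So near each solution the last two components of $\Psi$ restrict to an orientation preserving local diffeomorphism from the orbit to $\C^2$. Their level set is a slice as in Section \ref{index}, and the local degree of $\Psi$ is $\ind(l)$. Thus $\deg\Psi=b^2\sum\ind(l)$.\qed

\medskip
For a double Veronese cone, $F^{(2)}=y^d$ has degree 1 and
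\begin{equation}\label{R-cone}
R=\frac{(2d)!!}{2\cdot d!!}=2^{d-1}(d-1)!!=8^{n-1}(n-1)!.
\end{equation}

\subsection{Vertical lines}
In this subsection $X$ is a double Veronese cone over any field.

\begin{proposition}\label{vertical}
The vertical lines correspond bijectively to the points $[x^\circ]\in\PP^{n-1}$ for which
$$f(x^\circ,y)=(y-\alpha)\,G(y)^2,\qquad G\text{ monic of degree }n-1.$$
For a simple vertical line, $J(l)=G(\alpha)$ up to a square.
\end{proposition}

\begin{proof}
On a line we cannot have $x\equiv0$, since forms with $w^2=y^d$ have a common root. So a vertical line has a parametrization with $x=t\,x^\circ$. At $t=0$ we get $w^2=y^d\ne0$. After a substitution $s\mapsto\lambda s+\lambda't$, we may therefore assume that $y=s^2+\alpha t^2$ and that $w$ is monic in $s$. Then $w^2$ is even in $s$, and $w$ has odd degree, so $w=s\,G(s^2+\alpha)$. This gives the factorization. Conversely, the factorization is unique when it exists, and these formulas define a line.

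Linear changes of $x$ and the change $y\mapsto y+\alpha x_0^2$ multiply $J$ by squares. So we may take $x^\circ=(1,0,\dots,0)$ and $\alpha=0$. The line is then
$$x_0=t,\quad x_1=\dots=x_{n-1}=0,\quad y=s^2,\quad w=s\gamma,\qquad\gamma=G(s^2).$$
The image of $\iota_\f$ is complementary to the subspace where $\dot x_0=0$ and $\dot y$ is a constant. With the monomial basis of this subspace, the denominator in the definition of $J$ is 4. On this subspace,
$$d\Phi_\f=\sum_{i=1}^{n-1}f_{x_i}(x^\circ,s^2)\,\dot x_i+\gamma\cdot\Bigl(\bigl(\gamma+2s^2G'(s^2)\bigr)\dot y-2s\dot w\Bigr).$$
In $S_{2d}$ use the unitriangular basis $1,s,\dots,s^{2n-3},\gamma,\gamma s,\dots,\gamma s^{2n}$. The matrix becomes block triangular. The block of $(\dot y,\dot w)$ has determinant $G(0)(-2)^{2n}$. Let $\Theta$ be the square matrix formed by the coefficients of the remainders of $f_{x_i}(x^\circ,y)$ modulo $G(y)$, $1\le i\le n-1$. The block of the $\dot x_i\in S_1$ is $\Theta\otimes\mathrm{Id}_2$. Therefore
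\begin{equation}\label{J-vertical}
J(\f)=4^{n-1}(\det\Theta)^2\,G(0).\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{generic}
For generic $f$ over $\C$, the variety $X$ is non-singular and all its lines are simple.
\end{lemma}

\begin{proof}
The only base point of the family is $x=0$, $y=w=1$, and $X$ is non-singular there. So the first claim follows from Bertini's theorem.

At a horizontal $\f$, the map $(f,\f)\mapsto\Phi(\f)$ is a submersion, because $p_{2d}$ restricts to an arbitrary element of $S_{2d}$. By generic smoothness, the horizontal lines of a generic $X$ are simple.

The pairs consisting of $f$ and a vertical line form an affine bundle over the space of triples $([x^\circ],\alpha,G)$. This space is irreducible of dimension $(n-1)+n=d$, and each triple imposes $d$ independent conditions on $f$. So the pairs form an irreducible variety of the same dimension as the space of all $f$. The expression \eqref{J-vertical} does not vanish identically on it, since $\Theta$ and $G$ are arbitrary. Hence its zero set does not dominate the space of all $f$.
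\end{proof}

\subsection{Proof of Theorem \ref{main-2}}
Put $|x|^2=\sum x_i^2$ and consider
$$f_\e=y^d+|x|^{2d-2}y+\sum_{j=1}^d\e^{2j}|x|^{2d-2j}q_j(x),$$
where the $q_j$ are generic real forms of degree $2j$. For small $\e\ge0$ and real $x\ne0$, the roots of $f_\e(x,\cdot)$ are distinct. So there are no real vertical lines.

Parametrize an oriented horizontal real line so that $|x|^2=s^2+t^2$. On the circle $z=s+it$, $|z|=1$, we have
$$x=vz+\bar vz^{-1},\qquad y=y_0+y_2z^2+\bar y_2z^{-2},\qquad w=\sum_{m=1,3,\dots,d}(w_mz^m+\bar w_mz^{-m}),$$
where $v\in\C^n$, $v\cdot v=0$ and $2v\cdot\bar v=1$. Up to rotation of $z$, such data form the manifold $\R\times\mathcal M$. Here $y_0\in\R$, and $\mathcal M$ is a holomorphic vector bundle over the quadric $\{v\cdot v=0\}\subset\PP^{n-1}(\C)$, with fibre coordinates $y_2,w_m$. Note that $\dim_\C\mathcal M=d$.

For $\e=0$, a line gives a solution of $w^2=y^d+y$ in Laurent polynomials. This curve has genus $n-1>0$, so $y$ and $w$ are constants. Then $w=0$, since $w$ is odd in $z$, and $y=0$, since $y$ is real. By Lemma \ref{compact}, the coefficients of $y$ and $w$ tend to 0 as $\e\to0$, uniformly over all real lines.

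Now substitute $y_2=\lambda^2Y$, $w_m=\lambda^mW_m$, $\e=\lambda\eta$ with $\lambda>0$, and divide the coefficient of $z^{2j}$ in $f_\e-w^2$ by $\lambda^{2j}$, for $0\le j\le d$. The resulting equations are polynomial in $\lambda$. The terms involving a conjugate variable disappear at $\lambda=0$, and what remains is
\begin{equation}\label{limit}
(y_0+Yz^2)^d+(y_0+Yz^2)-\Bigl(\sum W_mz^m\Bigr)^2+\sum_{j=1}^d\eta^{2j}q_j(v)z^{2j}=0.
\end{equation}
The constant term has the single real root $y_0=0$, which is simple.

If $\eta=0$, the genus argument shows that \eqref{limit} forces $Y=W_m=0$. It follows that
$$\lambda=\max(\e,|y_2|^{1/2},|w_1|,\dots,|w_d|^{1/d})$$
is $O(\e)$ on the real lines. Otherwise, rescaling by this $\lambda$ and passing to a limit would give a solution of \eqref{limit} with $\eta=0$ and $(Y,W)\ne0$. So we may take $\lambda=\e$, $\eta=1$, and the rescaled real lines stay in a compact part of $\R\times\mathcal M$.

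For $y_0=0$ and $\eta=1$, the remaining $d$ coefficients of \eqref{limit} form a holomorphic section of a vector bundle on $\mathcal M$. The values $q_j(v)$ can be varied freely, so this section is transversal to zero for a Zariski open set of complex $q_j$, and hence for generic real ones. All its zeros are positive for the complex orientations. Consequently, for small $\e>0$ all real lines are simple and positive for these orientations.

These orientations and those of Section \ref{index} are invariant under $O(n)$, which acts transitively on the components of $\mathcal M$. So all real lines have the same index. By Theorem \ref{main-3} and \eqref{R-cone}, this index is $+1$ and there are exactly $8^{n-1}(n-1)!$ real lines.

The Bertini dual is obtained by replacing each $q_j$ with $-q_j$, so the same holds for it. These properties persist under small perturbations of $f_\e$, and a generic perturbation is non-singular.\qed

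\subsection{Proof of Theorem \ref{main-1}}
The genericity statement is Lemma \ref{generic}. Let $\omega(X)$ be the sum of $\sign G(\alpha)$ over the real vertical lines. Theorem \ref{main-3} and Proposition \ref{vertical} give
\begin{equation}\label{separate}
h(X)-e(X)=8^{n-1}(n-1)!-\omega(X).
\end{equation}
Passing from $f(x,y)$ to $-f(x,-y)$ keeps $x^\circ$, and replaces $\alpha$ by $-\alpha$ and $G(y)$ by $(-1)^{n-1}G(-y)$. Hence
$$\omega(X^-)=(-1)^{n-1}\omega(X^+).$$
This proves (1) and the equality in (2).

It remains to see that $\omega$ is not constant. It vanishes for the varieties of Theorem \ref{main-2}. On the other hand, consider for small $\e>0$
$$f=y\,(y+|x|^2)^{2n-2}+\e\sum_{i=1}^{n-1}x_i\,x_0^{2d-2i+1}y^{i-1}.$$
Over $(1,0,\dots,0)$ there is a vertical line with $\Theta=\e\cdot\mathrm{Id}$ and $G(0)=1$. It is simple, so it deforms uniquely under a small generic perturbation of $f$. By uniqueness, the deformed line is invariant under the Bertini involution. An invariant horizontal line has $w\equiv0$ and is not simple, because $d\Phi_\f$ then kills $S_d$. So the deformed line is vertical.

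For any real vertical line of the perturbed variety, normalized by $|x^\circ|=1$, the pair $(\alpha,G)$ is close to $(0,(y+1)^{n-1})$. So $G(\alpha)>0$ for all these lines, and $\omega>0$.\qed

\begin{remark}\label{surfaces}
For $n=2$, a horizontal line can be brought to the form $x=(s,t)$, $y=0$, $w=q_3$ with $q_3^2=p_6$. Then $J$ is the determinant of $(\dot y,\dot w)\mapsto p_4\dot y-2q_3\dot w$, which is $16\Res(p_4,q_3)$. By \cite[Corollary 4.3.2]{TwoKinds}, this resultant is positive exactly when the line is hyperbolic for the $\operatorname{Pin}^-$-structure of that paper. On a non-singular surface all 240 horizontal lines are simple, so $h$ and $e$ are locally constant. Thus Theorem \ref{main-1} gives the number 16 for every Bertini pair of del Pezzo surfaces.
\end{remark}

\section{From signs to quadratic forms}
In this section we prove Theorem \ref{main-4}. Denote the sum in its statement by $N(X)$. Positive forms are no longer available, and we cannot divide by the even number $b^2$ in $W(k)$. So the constant zeros of $\Phi$ need a different treatment.

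\subsection{Euler numbers multiplied by a norm form}
Let $\delta$ be an indeterminate and $\pi=\la1,-\delta\ra$. Multiplication by $\pi$ embeds $W(k)$ into $W(k(\delta))$, as the residue at $\delta=0$ shows. The latter ring embeds into the Witt ring of the perfect closure, by Springer's theorem on extensions of odd degree \cite{Lam}. Both sides of Theorem \ref{main-4} commute with field extensions. So {\it we may assume that $k$ is infinite and perfect and that $\delta\in k$ is a non-square, and it suffices to prove the formula after multiplication by $\pi$.}

Put $K=k(\theta)$, $\theta^2=\delta$, with $k$-basis $1,\theta$, and let $\WR$ denote Weil restriction from $K$ to $k$. Over any $k'\supset k$, the form $\pi$ is unchanged when scaled by a norm from $(K\otimes k')^*$. It vanishes if $k'\supset K$, and hence it annihilates the image of $\Tr_{K/k}$.

\begin{lemma}\label{norm}
Let $\beta$ be a non-degenerate form of rank $D$ over $K$. Let $\operatorname{Nm}\beta$ be the form over $k$ obtained from $\beta\otimes\bar\beta$ by descent along the exchange of the factors. Then $\pi\cdot\operatorname{Nm}\beta=D\pi$.
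\end{lemma}

\begin{proof}
If $\beta=\la b_1,\dots,b_D\ra$, then $\operatorname{Nm}\beta=\sum_p\la b_p\bar b_p\ra+\sum_{p<q}\Tr_{K/k}\la b_p\bar b_q\ra$.
\end{proof}

Trace forms and Scheja--Storch forms commute with products and with base change. So the lemma applies to the trace form of $\WR Z$, for an \'etale $K$-scheme $Z$ of degree $D$. It also applies to $\deg^{\A^1}\WR\Gamma$, for a map $\Gamma:\A^m_K\to\A^m_K$ whose only zero is the origin, of multiplicity $D$.

Let $T=\WR\Gm\subset\GL_2$ be the torus with eigenvectors $v=(\theta,1)$ and $\bar v=(-\theta,1)$, and let $\chi,\bar\chi$ be the eigenvalues. With $\xi,\bar\xi$ the basis dual to $v,\bar v$, write
$$\f_j=\sum_qz_{j,q}\,\xi^{a_j-q}\bar\xi^{\,q}.$$
The torus acts on $z_{j,q}$ by $\chi^{a_j-q}\bar\chi^q$. We call $q/a_j$ the {\it slope} of this coordinate, and collect the coordinates of slope $\mu$ into a vector $z_\mu$. {\it We always write $\mu=p/r$ in lowest terms.} Then $z_\mu$ has $n_r$ entries, $z_{1-\mu}=\bar z_\mu$, and $z_0=\f(v)$. Thus
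$$V=\bigoplus_{0\le\mu<1/2}K^{n_r}\oplus k^{n_2},\qquad V'=\bigoplus_{0\le\mu<1/2}K^{c_r}\oplus k^{c_2}.$$
Filter $S_m$ by the powers of $s^2-\delta t^2=-4\delta\,\xi\bar\xi$, as in Lemma \ref{orientation}. This shows that the volume forms given by the new coordinates differ from the monomial ones by powers of $-4\delta$. Since $-4\delta$ is the norm of $2\theta$, the difference disappears after multiplication by $\pi$.

Let $\PP^\circ\subset\PP(a_0,\dots,a_{n+c})$ be the locus of trivial isotropy. Let $V^\circ\subset V$ be the open set where $z_0$ and $z_1$ both represent points of $\PP^\circ$. The quotient $Y=V^\circ/T$ is a vector bundle over $\WR\PP^\circ_K$, and so it is a smooth variety. The $T$-torsor $V^\circ\to Y$ is Zariski locally trivial.

We use the cohomology groups $H^*_Z(Y,\mathbf W(L))$ of Witt sheaves, with supports in $Z$ and twisted by a line bundle $L$; see \cite{Fasel,BW,Levine}. They depend on $L$ only modulo squares and are $\A^1$-invariant. They have products, localization sequences and d\'evissage. They also have push-forwards along maps that are proper on the supports, satisfying base change and the projection formula. A section $\sigma$ of a vector bundle has a multiplicative Euler class $\eu(\sigma)$ supported on its zeros, and an isolated zero contributes its local $\A^1$-degree. The Euler class of a line bundle, taken without supports, is zero.

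Let $E$ be a representation of $T$ of dimension $\dim Y$, equipped with a volume form. Let $\sigma:V\to E$ be an equivariant polynomial map. It defines a section of a vector bundle on $Y$, and we assume that the zero locus of this section is proper. The determinant of this bundle and the canonical bundle of $Y$ are associated with powers of the norm character $\chi\bar\chi$.

For every line bundle $L$ associated with such a power, $\mathbf W(L)$ has a global section $\tilde\pi$ that equals $\pi$ in each local trivialization of the torsor. Indeed, the transition functions are norms. Choosing $L$ so that the integral is defined, we put
$$I(\sigma)=\int_Y\tilde\pi\cdot\eu(\sigma)\in W(k).$$
This number has the following properties.
\begin{enumerate}
\item[(I1)] It is constant in a family over $\A^1$ whose zero locus is proper over $\A^1$.
\item[(I2)] If all the zeros are transversal, it is the sum over them of the traces of $\pi\la\text{Jacobian}\ra$.
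\item[(I3)] If $\Gamma:E\to E'$ is equivariant, $\dim E=\dim E'$, and the origin is the only zero of $\Gamma$ over $\bar k$, then $I(\Gamma\circ\sigma)=\deg^{\A^1}\Gamma\cdot I(\sigma)$.
\item[(I4)] It is annihilated by every element of $W(k)$ that annihilates $\pi$.
\item[(I5)] It vanishes if $E$ has a one-dimensional summand and the other components of $\sigma$ already have a proper zero locus.
\end{enumerate}
For (I3), note that the pull-back under $\Gamma$ of the Thom class is the Thom class times a section of a twisted Witt sheaf on $Y$. In each local trivialization this section is $\deg^{\A^1}\Gamma$. For (I4), note that such an element annihilates $\tilde\pi$. The other properties follow at once from the facts just recalled.

\subsection{Separating the slopes}
Let $\Phi_0:V\to V'$ be the map whose component of slope $\mu$ is $F^{(r)}(z_\mu)$.

\begin{lemma}\label{degeneration}
There is a $T$-equivariant family $\Phi_\tau$, $\tau\in\A^1$, joining $\Phi_0$ to $\Phi_1=\Phi$, whose zero locus in $Y\times\A^1$ is proper over $\A^1$.
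\end{lemma}

\begin{proof}
Fix $b$ divisible by all weights and degrees. Give a coordinate of slope $\mu$ in $S_m$ the integer height $bm\mu(1-\mu)$. Consider a monomial that occurs in the coordinate of slope $\mu$ of $F_i\circ\f$. Then $\mu$ is the average of the slopes of its factors, with weights $a_j/d_i$. By strict concavity, the total height of the monomial is at most $bd_i\mu(1-\mu)$. Equality holds only if all the factors have slope $\mu$, and these monomials add up to $F_i^{(r)}(z_\mu)$.

Multiply each monomial by $\tau$ raised to the difference of the two heights. This defines $\Phi_\tau$. The family is $T$-equivariant, and it is defined over $k$ because the heights are symmetric under $\mu\mapsto1-\mu$. Its component of slope 0 is $F(z_0)$ for all $\tau$.

For every $\tau\in\bar k$, the equations $\Phi_\tau(\f)=0$ and $z_0=z_1=0$ imply $\f=0$. For $\tau=0$ this is (A1). For $\tau\ne0$ it follows from Lemma \ref{constant}, since $\Phi_\tau$ differs from $\Phi$ by rescalings of the coordinates. By the graded Nakayama lemma, the zero scheme in $V\times\A^1$ is finite over the space of $(z_0,z_1,\tau)$. Hence the zero locus in $Y\times\A^1$ is finite over $\WR X_K\times\A^1$.
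\end{proof}

For a character $\psi$ of $T$ over $K$, let $K_\psi$ be the corresponding two-dimensional representation over $k$. By the lemma, $I$ is defined for the map $(\Phi,0):V\to V'\oplus K_\chi$, and
\begin{equation}\label{two-sides}
I(\Phi,0)=I(\Phi_0,0).
\end{equation}

\subsection{The contribution of the lines}
\begin{proposition}\label{lines-side}
$I(\Phi,0)=\pi\cdot N(X)$.
\end{proposition}

\begin{proof}
The map $u\mapsto(u_jt^{a_j})_j$ induces a closed embedding $\PP^\circ\subset Y$. Under it, the constant zeros of $\Phi$ in $Y$ are identified with $X$. For a line $l$ with a parametrization $\f$ over $k(l)$, consider the smooth proper surface over $k(l)$
$$\Sigma_l=\{g\in\Mat_2\mid gv\ne0,\ g\bar v\ne0\}/T\cong(\WR\PP^1_K)_{k(l)}$$
and the map $j_l:\Sigma_l\to Y$, $g\mapsto\f\circ g$. On $Y\sm X$ the section $\Phi$ is transversal, and its zero locus is the disjoint union of the open parts $\GL_2/T\subset\Sigma_l$.

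Since $\kappa$ is even, the twist needed to push forward from $\Sigma_l$ to the group containing $\eu(\Phi)$ is an even power of the norm character. By \eqref{kappa}, the normal Jacobian of $\Phi$ at $\f\circ g$ is $J(\f)$ times an even power of $\det g$. Hence
$$\eu(\Phi)-\sum_l(j_l)_*\la J(l)\ra$$
restricts to zero on $Y\sm X$, as a class supported on the zeros of $\Phi$. By localization and d\'evissage, it is the push-forward of a class on $\PP^\circ$ supported on $X$. On $\PP^\circ$, the bundle associated with $K_\chi$ is $\OO(1)\oplus\OO(1)$, and its Euler class vanishes. So the projection formula gives
$$I(\Phi,0)=\sum_l\Tr_{k(l)/k}\Bigl(\la J(l)\ra\int_{\Sigma_l}\tilde\pi\cdot\eu(K_\chi)\Bigr).$$
The section $g\mapsto\bar\xi(gv)$ of $K_\chi$ has a single zero on $\Sigma_l$, at $g=1$. It is $K$-linear in $gv\in K^2$, so its Jacobian is a norm. Thus each integral equals $\pi$.
\end{proof}

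\subsection{Proof of Theorem \ref{main-4}}
It remains to compute $I(\Phi_0,0)$.

{\it Step 1: removing the maps $F^{(r)}$.} For $r>1$, introduce $c_r-n_r$ new variables $\zeta$ of weight 1. Choose generic forms $H_r(\zeta)$ of degrees $d_i/r$, for $r\mid d_i$, and put
$$\Gamma_r(z,\zeta)=F^{(r)}(z)+H_r(\zeta):\A^{c_r}\to\A^{c_r}.$$
The image of $F^{(r)}$ is a closed cone of codimension $c_r-n_r$, while $[\zeta]$ varies in a projective space of smaller dimension. So $\Gamma_r$ vanishes only at the origin. By the weighted B\'ezout theorem, the multiplicity is
$$D_r=\prod_{r\mid d_i}\frac{d_i}r\Big/\prod_{r\mid a_j}\frac{a_j}r.$$
For $r=1$, the same formula gives the degree $D_1$ of $X$.

For $0<\mu\le\frac12$, let $T$ act on $\zeta$ by $\chi^{r-p}\bar\chi^p$. Then $(\Phi_0,0)=\Gamma\circ\sigma$, where
$$\sigma(\f)=\bigl(F(z_0);\ (z_\mu,0)_{0<\mu\le1/2};\ 0\bigr).$$
Here the equivariant map $\Gamma$ acts as $\WR\Gamma_r$ in the slopes $0<\mu<\frac12$, as $\Gamma_2$ in the slope $\frac12$, and as the identity elsewhere. The zero locus of $\sigma$ is the proper variety $\WR X_K$.

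If $c_2>n_2$, then $\sigma$ has a one-dimensional zero component in the slope $\frac12$. So $I(\Phi_0,0)=0$ by (I3) and (I5), and the theorem follows in this case. From now on $c_2=n_2$. By (I3), (I4) and Lemma \ref{norm},
\begin{equation}\label{step1}
I(\Phi_0,0)=\deg^{\A^1}F^{(2)}\cdot\prod_{0<\mu<1/2}D_r\cdot I(\sigma).
\end{equation}

{\it Step 2: computing $I(\sigma)$.} By a dimension count, $\sigma$ has exactly $n$ zero components with values in $K$. Let $\chi^{\alpha_m}\bar\chi^{\beta_m}$, $1\le m\le n$, be their characters. We claim that
\begin{equation}\label{step2}
I(\sigma)=\pi D_1\prod_m(\alpha_m-\beta_m).
\end{equation}

Take a large odd $M$, so that the forms of degree $M$ embed $X$. Compose each of the $n$ zero components with the $M$-th power map of $K$. This multiplies $I$ by $M^n$, again by (I3), (I4) and Lemma \ref{norm}. Next, deform these components linearly to $A_m(z_0)B_m(\bar z_0)$. Here $A_m,B_m$ are generic forms over $k$ of degrees $M\alpha_m,M\beta_m$, with $B_m=1$ if $\beta_m=0$. The zeros stay in $\WR X_K$, so (I1) applies.

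Over $\bar k$, the new zeros are the pairs $(u,u')\in X\times X$ with
$$A_m(u)B_m(u')=A_m(u')B_m(u)=0,\qquad1\le m\le n.$$
By Bertini's theorem, any $n$ of the divisors of the $A_m$ and $B_m$ meet transversally at smooth points of $X$, and no $n+1$ of them meet. So exactly one factor vanishes in each of the $2n$ equations, and all the zeros are transversal.

A zero whose residue field contains $K$ contributes nothing. For any other residue field $k'$, the algebra $K\otimes k'$ is a field, so that $A_m(z_0)=0$ or $B_m(z_0)=0$ for each $m$. Hence it suffices to sum over the disjoint schemes $\WR(Z_S)_K$, where
$$Z_S=X\cap\{B_m=0\text{ for }m\in S,\ \ A_m=0\text{ for }m\notin S\},\qquad S\subset\{1,\dots,n\}.$$
At a point of this scheme, the differential is the identity on $z_{1/2}$. It is $K$-antilinear in the components indexed by $S$, and $K$-linear in all the others. So the Jacobian is $(-1)^{|S|}$ times a norm. By Lemma \ref{norm}, this scheme contributes
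$$(-1)^{|S|}\pi\deg Z_S=(-1)^{|S|}\pi D_1M^n\prod_{m\in S}\beta_m\prod_{m\notin S}\alpha_m.$$
Summing over $S$ gives \eqref{step2} multiplied by $M^n$. Since $W(k)$ has no odd torsion \cite{Lam}, the claim follows.

{\it Step 3: collecting the factors.} The difference $\alpha_m-\beta_m$ equals 1 for the last component of $\sigma$. It equals $r-2p$ for each of the $c_r-n_r$ zero components of slope $\mu$. So the product of the integer factors in \eqref{step1} and \eqref{step2} is
$$D_1\prod_{0<\mu<1/2}D_r\,(r-2p)^{c_r-n_r}=\prod_{0\le\mu<1/2}\frac{\prod_{r\mid d_i}d_i(1-2\mu)}{\prod_{r\mid a_j}a_j(1-2\mu)}=R.$$
The last equality holds because $m(1-2\mu)$ runs through $m,m-2,\dots$ when $\mu$ runs through the fractions in $[0,\frac12)$ whose denominator divides $m$. In particular, $R$ is an integer. Together with \eqref{two-sides} and Proposition \ref{lines-side}, this gives $\pi N(X)=\pi R\deg^{\A^1}F^{(2)}$.\qed

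\section{A few consequences and open directions}

\subsection{Bertini pairs over any field}
For a double Veronese cone, $\deg^{\A^1}(y^d)=\la1\ra$ in $W(k)$. For even $n$, Proposition \ref{vertical} shows that the vertical lines of $X^+$ and $X^-$ cancel in $W(k)$, just as they do over $\R$. So Theorem \ref{main-4} has the following consequence.

\begin{cor}
Let $n$ be even, and let $X^\pm$ be defined over $k$ by $w^2=\pm f(x,\pm y)$. If all their lines are simple, then the sum of $\Tr_{k(l)/k}\la J(l)\ra$ over the horizontal lines of $X^+$ and $X^-$ equals $2\cdot8^{n-1}(n-1)!\,\la1\ra$ in $W(k)$.\qed
\end{cor}

\subsection{Signed count of multitangent conics}
Consider the conics in $\PP(1^n,2)$ that project isomorphically onto lines of $\PP^{n-1}$ and meet $\{f=0\}$ with even multiplicity at every intersection point. For $n=2$ these are the tritangent sections of a space sextic. For generic real $f$, each such real conic lifts to two real horizontal lines on exactly one of $X^\pm$. The two lines are of the same species, because $w\mapsto-w$ has determinant 1 on $S_d$. By Theorems \ref{main-1} and \ref{main-2}, for even $n$ the signed count of these conics is $8^{n-1}(n-1)!$, and this is also the least possible number of real ones.

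\subsection{Other weights}
For non-singular sextic threefolds in $\PP(1^4,2)$, Theorem \ref{main-3} gives 24. For del Pezzo surfaces of degree 2 it gives 0, since $F^{(2)}$ is a multiple of $w^2$. For intersections of two sextics in $\PP(1,1,2,2,3,3)$, we have $R=64$ and $F^{(2)}$ is a pair of binary cubics. The normalized count is then 64 or 192, according to the degree of this pair.

We have proved sharpness only for double Veronese cones, and we do not know whether the bound $R\,|\deg F^{(2)}|$ is attained for all admissible weights and degrees. We have also not addressed a higher dimensional analogue of the characterization of $\operatorname{Pin}^-$-structures in \cite[Theorem 1.2.1]{TwoKinds}.

\end{document}
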